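# Bijective analysis of greedy algorithms, one request at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelopoulos, Renault and Schweitzer have two main results. Greedy is bijectively optimal for three online problems, and the greedy $k$-server algorithm has bijective ratio $O(k)$ on the circle, line and star. We give short, self-contained proofs of both. The optimality theorems, and all the ratios against online algorithms, are recovered exactly. The original argument has a gap against offline algorithms. We prove the $O(k)$ bound in that case too, with larger constants.

## 1. Results and previous work

Fix the number $n$ of requests, and let $r_1,\dots,r_n$ be independent and uniform. Algorithms are deterministic, measurable, and start in the same configuration. The name of an algorithm also denotes its total cost. $G$ is the greedy algorithm, with any tie-breaking rule.

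Write $X\preceq Y$ if $\Pr[X\le t]\ge\Pr[Y\le t]$ for all $t$. For a finite request set, sorting the sequences by cost shows that $G\preceq\rho B+\eta$ holds exactly when some bijection $\pi$ satisfies
$$G(\sigma)\le\rho B(\pi(\sigma))+\eta\qquad\text{for all }\sigma .$$
This is the comparison used in bijective analysis [1, 2, 4].

**Theorem A (optimality; [1, Theorems 4, 5, 6, 10]).** $G\preceq B$ for every online algorithm $B$ in each of these settings.

1. Two servers on a circle, where $G$ moves a nearest server.
2. Weighted paging, where $G$ evicts a lightest page.
3. Reordering buffer management, where $G$ switches only when forced, to a most frequent colour in the buffer.
4. Any problem with the following extension property. Call an algorithm *$G$-like at step $j$* if it always follows $G$'s rule at that step. Whenever an online $A$ is $G$-like at all steps after $j$, some online $A'\preceq A$ agrees with $A$ before step $j$ and is $G$-like at step $j$.

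For the second theorem there are $k$ servers, and $G$ moves a nearest one. The space is a circle, a line segment, or a star with finitely many rays of arbitrary finite lengths. Its diameter is $D$. In the *continuous model*, requests are uniform with respect to length. In the *discrete model*, the space is a cycle, path or spider with unit edges, and the servers start at distinct vertices, as in [1].

**Theorem B (ratios; compare [1, Theorems 25, 27, 30]).** Consider the bounds

| Space | Bound |
|---|---|
| circle | $G\preceq \kappa B$ |
| line | $G\preceq 2\kappa B$ and $G\preceq \frac43\kappa B+\frac D3$ |
| star | $G\preceq 4\kappa B+D$ |

1. For every online $B$ they hold with $\kappa=k$, in both models.
2. For every $B$, including the offline optimum $\mathrm{OPT}$, they hold with $\kappa=4k-2$ in the continuous model.
3. In the discrete model, $G\preceq 28k\cdot\mathrm{OPT}$ on cycles and paths, and $G\preceq 56k\cdot\mathrm{OPT}+D$ on spiders.

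### Previous proofs

The only earlier proofs I know are those of [1]. All numbering and comments refer to its July 2016 arXiv version; I have not checked the journal text.

There, Theorem A is proved by a nested exchange induction adapted from [3]. Paging then needs a five-case simulation, and the buffer problem needs a queue simulation with three invariants. Average-case optimality for two servers on the circle was known earlier [5].

The ratios in [1] use two decoupling lemmas, an "ordered bijection", three lemmas on best and worst configurations, and two potential-function case analyses. The same paper shows that order $k$ is necessary on the circle and line.

### The offline gap

The bounds with $\kappa=k$ are stated in [1] for offline $B$ too. However, the ordered bijection (Definition 19 there) chooses $B$'s next request from $B$'s current configuration. For offline $B$, that configuration depends on requests not yet chosen.

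The required bijection need not exist. With two servers on a three-vertex path, every configuration has the sorted distance list $(0,0,1)$, so the construction would give $G\preceq\mathrm{OPT}$. But start at the two ends and take $n=2$. Over the nine sequences, $G$ pays 6 in total and $\mathrm{OPT}$ pays 5. This is the instance in Theorem 15 of [1] itself.

Combining the online bounds with a competitive algorithm gives only $O(k^2)$ against $\mathrm{OPT}$, even using the recent proof of the $k$-server conjecture [6].

### What is new, and what is not proved

- Parts 1–3 of Theorem A each get a direct forward invariant, without the extension property. Part 4 follows from a minimal counterexample.
- Theorem B is proved by comparing the sizes of sublevel sets. It needs no bijection and no best or worst configuration. The continuous star needs no potential.
- Lemma 3 replaces an offline algorithm by a quantity computed from past requests alone. This closes the gap in the $O(k)$ theorem.

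**I do not obtain the constant $\kappa=k$ against offline algorithms.** The example above invalidates the argument for that constant, but does not refute the constant itself.

## 2. Proof of Theorem A

For parts 1–3 we use a standard coupling. Before step $i$, choose a permutation $\varphi_i$ of the request set, depending only on the past. On the circle, choose an isometry. Give $r_i$ to $G$ and $\varphi_i(r_i)$ to $B$. The requests of $B$ are again independent and uniform, so it suffices to show that $G$ pays no more than $B$ on every coupled run.

### Two servers on a circle

Let $g$ and $h$ be the distances between the two servers of $G$ and of $B$, respectively. Align the two circles by an isometry so that one server of $G$ coincides with one of $B$, and the other two are $|g-h|$ apart. Both algorithms now see the same request $r$.

Let $\alpha\le\beta$ be the distances from $r$ to $G$'s servers. Then $G$ pays $\alpha$, and its new separation is $g'=\beta$. Suppose $B$ pays $b$ and has new separation $h'$.

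Moving from $G$'s configuration to $B$'s and then copying $B$ costs $|g-h|+b$. This motion changes the distances to $r$ from $(\alpha,\beta)$ to $(0,h')$ or $(h',0)$. Hence
$$|g-h|+b\ \ge\ \min\{\alpha+|\beta-h'|,\ \beta+|\alpha-h'|\}\ =\ \alpha+|g'-h'|.$$
Sum over the steps, using $g=h$ at the start. ∎

### Weighted paging

Both caches hold $k$ pages. By postponing replacements, we may assume that $B$ replaces one page on each fault and does nothing otherwise. Pair hits with hits. Pair the $j$-th heaviest page outside $G$'s cache with the $j$-th heaviest page outside $B$'s.

Fix $\tau\ge0$, and call a page *heavy* if its weight exceeds $\tau$. Let $F_G,F_B$ count fetches of heavy pages, and let $E_G,E_B$ count evictions of heavy pages. We claim that always
$$F_G\le F_B\qquad\text{and}\qquad E_G\le E_B .$$
Each count grows by at most one per step, so we need only consider an inequality that is tight before the step.

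- If $F_G=F_B$, then $G$ holds at least as many heavy pages as $B$. By the pairing, if $G$ fetches a heavy page, so does $B$.
- If $E_G=E_B$, then $B$ holds at least as many heavy pages as $G$. If $G$ evicts a heavy page, all its pages are heavy. Then all of $B$'s are heavy, and $B$ evicts one too.

Integrating over $\tau$ shows that $G$ fetches no more weight than $B$ and evicts no more weight than $B$. This covers both eviction costs and the star formulation of [1], which charges half of each. ∎

### Reordering buffer management

Items of the active colour are served at once. When $k$ items are waiting, an algorithm must switch colour, at cost 1. At the end it pays 1 for each colour still waiting.

Give each algorithm one counter per inactive colour, recording its waiting items. A switch resets one counter to zero and reassigns it to the previously active colour.

Maintain a perfect matching between $G$'s counters and $B$'s. Pair requests by this matching, and pair the two active colours with each other. Call a matched pair *bad* if $G$'s counter is strictly larger. We maintain
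$$(\text{switches of }G)+(\text{bad pairs})\le(\text{switches of }B).$$

An arrival does not change which pairs are bad. After each arrival, process $B$'s switches first. Each creates at most one bad pair.

If $G$ must now switch, it has $k$ waiting items and $B$ has fewer, so some pair is bad. Greedy resets its largest counter. If that counter's pair was bad, it becomes good. Otherwise, exchange its partner with the partner in a bad pair. Both pairs become good: one counter of $G$ is zero, and the other was no larger than the counter just reset. So the invariant is preserved.

At the end, $G$'s number of nonzero counters exceeds $B$'s by at most the number of bad pairs. Hence $G\le B$. ∎

### The extension criterion

Give each online algorithm a word in $\{0,1\}^n$, with $j$-th bit 0 exactly when it is $G$-like at step $j$. Among online algorithms $A\preceq B$, choose one with lexicographically least word. If the word contains a 1, the extension property at its last 1 gives an $A'\preceq B$ with a smaller word. So the word is zero, and $A$ is $G$. ∎

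## 3. Proof of Theorem B in the continuous model

For $k=1$, greedy is optimal on every sequence, so assume $k\ge2$ from now on. We first record a standard fact about stochastic order.

**Lemma 1.** Let $a_i$ and $b_i$ be real functions on the request space, determined by $r_1,\dots,r_{i-1}$. Suppose $a(r)\preceq b(r)$ for uniform $r$, whenever $a$ can occur as some $a_i$ and $b$ can occur as some $b_j$. Then $\sum_i a_i(r_i)\preceq\sum_i b_i(r_i)$.

*Proof.* Run the $b$-process on an independent sequence $r'$, and put
$$H_j=\sum_{i\le j}a_i(r_i)+\sum_{i\le n-j}b_i(r'_i).$$
Condition on $r_1,\dots,r_{j-1}$ and $r'_1,\dots,r'_{n-j}$. Then $H_j$ and $H_{j-1}$ equal the same constant plus $a_j(r_j)$ and $b_{n-j+1}(r'_{n-j+1})$, respectively. Thus $H_j\preceq H_{j-1}$, and so $H_n\preceq H_0$. ∎

A *track* is the whole circle, the whole line, or one ray of the star. Write $|\cdot|$ for length, $C$ for greedy's current configuration, and $c$ for the centre of the star. Charge the next request $r$ as follows.

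| Row | Space | Charge $a(r)$ | $\gamma$ | $\eta$ |
|---|---|---|---|---|
| 1 | circle | $d(r,C)$ | $1/2$ | $0$ |
| 2 | line | $d(r,C)$ | $1$ | $0$ |
| 3 | line | $\frac43d(r,C)$ inside the convex hull of $C$; $\frac23d(r,C)$ outside | $2/3$ | $D/3$ |
| 4 | star | $2d(r,c)$ | $2$ | $D$ |

The weights in row 3 come from [1].

**Lemma 2.** In each row, $G\le\sum_i a_i(r_i)+\eta$. Moreover, for every track $P$ and every $u\ge0$,
$$|\{r\in P:a(r)\le\gamma u\}|\ge\min\{u,|P|\}.$$

*Proof.* The cost bound is an equality in rows 1 and 2. In row 3, an outside move lengthens the hull by its cost, and an inside move shortens it by at most its cost. So the total outside cost exceeds the total inside cost by at most $D$, which gives the bound. In row 4, step $i$ costs at most $d(r_{i-1},c)+d(c,r_i)$, where $r_0$ is an initial server position.

The length bound is immediate in row 4. In the other rows we may assume that some $r$ has $a(r)>\gamma u$.

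- In row 1, or inside the hull in row 3, $r$ lies in a gap between servers that is longer than $u$. Take the two end pieces of this gap, each of length $u/2$.
- Otherwise $d(r,C)>u$. Take the first $u$ units of the segment from the nearest server to $r$. ∎

Call a function $f\ge0$ *$K$-narrow* if, for every $t\ge0$, the set $\{f\le t\}$ meets each track in length at most $2Kt$. Taking $u=2Kt$ in Lemma 2 and summing over tracks gives $a(r)\preceq2\gamma Kf(r)$. Lemma 1 now yields
$$G\ \preceq\ 2\gamma K\sum_i f_i(r_i)+\eta \tag{1}$$
whenever each $f_i$ is $K$-narrow and determined by $r_1,\dots,r_{i-1}$.

### Online algorithms

Let $f_i$ be the distance to $B$'s nearest server just before request $i$. A ball of radius $t$ meets a track in length at most $2t$, so $f_i$ is $k$-narrow. Also $\sum_i f_i(r_i)\le B$. Thus (1) proves Theorem B(1) in the continuous model. ∎

The algorithm $k$-Center returns each server to its anchor, so it pays $2f_i(r_i)$ per step. Hence (1) also gives the ratios $k/2$ and $2k/3$ against $k$-Center stated in [1].

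### Offline algorithms

We build the $f_i$ from the requests alone. The update is in the spirit of Young's dual ageing rule [7]. Comparing a search around past requests with $k$ offline trajectories also appears in [8], with different methods and bounds.

**Lemma 3.** Let $f_1$ be the distance to the initial configuration, and define
$$\varepsilon_i=\frac{f_i(r_i)}{2k-1},\qquad f_{i+1}(x)=\min\{f_i(x)+\varepsilon_i,\ d(x,r_i)\}.$$
Every $f_i$ is 1-Lipschitz and $2k$-narrow. On every request sequence,
$$\sum_i f_i(r_i)\le\frac{2k-1}{k}\,\mathrm{OPT}.$$

*Proof.* The update preserves nonnegativity and the Lipschitz property.

For narrowness, use induction, starting from the fact that $f_1$ is $k$-narrow. If $t<\varepsilon_i$, then $\{f_{i+1}\le t\}$ is a single ball of radius $t$. Otherwise it is the union of $\{f_i\le t-\varepsilon_i\}$ and the ball of radius $t$ about $r_i$. The Lipschitz property gives
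$$f_i(x)\le(2k-1)\varepsilon_i+d(x,r_i).$$
So the ball adds only points with $t-2k\varepsilon_i<d(x,r_i)\le t$. These occupy length at most $4k\varepsilon_i$ on each track. The total on a track is therefore at most $4k(t-\varepsilon_i)+4k\varepsilon_i=4kt$.

For the cost bound, sum the current function over the $k$ servers of an optimal solution. This sum starts at zero and is never negative. Moving servers raises it by at most the distance moved. Once $r_i$ is served, the update lowers the term of a server at $r_i$ by $(2k-1)\varepsilon_i$, and raises each of the other $k-1$ terms by at most $\varepsilon_i$. The net decrease is at least $k\varepsilon_i$. Hence $k\sum_i\varepsilon_i\le\mathrm{OPT}$. ∎

Substituting Lemma 3 into (1), with $K=2k$, proves Theorem B(2). ∎

## 4. Proof of Theorem B in the discrete model

We now count vertices in place of length. Greedy keeps its servers at distinct vertices. We use one elementary fact: in a connected graph, for an integer $s\ge0$, the $s$-neighbourhood of a nonempty set $S$ is either the whole graph or has at least $|S|+s$ vertices.

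### Online algorithms

Let $f$ be the distance to $B$'s configuration. By Lemma 1, it suffices to show that
$$|\{a\le2\gamma kt\}|\ge|\{f\le t\}|\qquad\text{for all integers }t\ge0. \tag{2}$$
We may assume that the set on the left is not the whole graph.

**Cycles and paths.** Keep the same charges. The right side of (2) is at most $k+2kt$. For $u=2kt$, the pieces found in Lemma 2 contain $2kt$ unoccupied vertices. The $k$ occupied vertices have charge zero. This proves (2).

**Spiders.** Let $C^r$ be greedy's configuration after serving $r$. Keep $\gamma=2$, but use the charge
$$a(r)=d(r,C)+d(c,C^r)-d(c,C).$$
Telescoping gives $G\le\sum_i a_i(r_i)+D$. The triangle inequality gives
$$a(r)\le2d(r,C),\qquad a(r)\le d(c,r)+d(c,C^r)\le2d(c,r). \tag{3}$$
The first inequality settles $t=0$.

For $t\ge1$, let $S$ be the ball of radius $t$ about $c$, and put $s=(2k-1)t\ge k-1$. By (3), $S$ is not the whole graph, so $|S|\ge t+1$. A ball of radius $t$ that misses $c$ has at most $2t+1$ vertices. One that contains $c$ has at most $t$ vertices outside $S$. Whether or not any of the $k$ balls forming $\{f\le t\}$ contains $c$, it follows that
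$$|\{f\le t\}|\le|S|+t+(k-1)(2t+1)=|S|+(k-1)+s.$$
The set $\{a\le4kt\}$ is at least this large:

- If $S$ contains at most one greedy server, then $|S\cup C|\ge|S|+k-1$. By (3), the set contains the $s$-neighbourhood of $S\cup C$.
- Otherwise $d(c,C^r)\le t$ for every $r$. By (3), the set contains the $2s$-neighbourhood of $S$.

This completes Theorem B(1). ∎

### Offline algorithms

Exact repeats now have positive probability. We handle them with a move-to-front potential in the style of [9]; see [10] for related lower bounds in paging.

Keep the vertices in a list, with the initial server positions first, and move each requested vertex to the front. Put
$$p(v)=\min\{\text{position of }v,\ 2k\},\qquad z(v)=\max\{p(v)-k,\ 0\}.$$

Take an optimal solution that moves a server only to an unoccupied requested vertex. Its servers stay distinct, so the sum of $p$ over them starts at its least possible value. A move costs at least 1 and raises this sum by at most $2k$. Moving the served request $r$ to the front lowers the sum by at least
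$$(p(r)-1)-(\min\{p(r),k\}-1)=z(r).$$
Thus $\sum_i z_i(r_i)\le2k\,\mathrm{OPT}$.

Regard the edges as unit segments, take $f_i$ from Lemma 3, and put $h_i=z_i+kf_i$. Then $\sum_i h_i(r_i)\le4k\,\mathrm{OPT}$. There are two bounds on its sublevel sets.

- If $0\le s<k$, then $\{h_i\le s\}\subseteq\{z_i\le s\}$ has at most $k+\lfloor s\rfloor$ vertices.
- If $s\ge k$, every half-edge at a vertex of $\{h_i\le s\}$ lies in $\{f_i\le s/k+1/2\}$. By narrowness, each track has at most $4s+2k+1\le7s$ such vertices.

On a cycle or path, the $7s$-neighbourhood of $C$ is therefore at least as large as $\{h_i\le s\}$. So $a(r)\preceq7h_i(r)$.

On a spider, the same holds for the $7s$-neighbourhood of $C\cup\{c\}$: count around $C$ in the first case, and ray by ray from $c$ in the second. By (3), $a(r)\preceq14h_i(r)$.

Lemma 1 now gives Theorem B(3). ∎
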